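\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{{\varepsilon}}

\begin{document}

\title{An elementary proof of the Liouville theorem for nonlinear\\
$p$-Laplace equations with Hardy potential in exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liskevich, Lyakhova and Moroz determined all $(q,\sigma)\in\R^2$ for which
$$-\Delta_p u-\frac{\mu}{|x|^p}u^{p-1}=\frac{C}{|x|^{\sigma}}u^q$$
admits a positive super-solution in an exterior domain of $\R^N$. We give a short self-contained proof of their theorem, for all $p>1$, $N\ge2$ and all $\mu$ up to and including the Hardy constant.

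The minimum of a super-solution over spheres satisfies a Riccati inequality, which is then settled by two integrations. The proof needs no Hardy or Harnack inequality, no comparison principle in unbounded domains and no asymptotic expansions.
\end{abstract}

\begin{small}
\tableofcontents
\end{small}

\section{Introduction and Results}

This paper concerns positive super-solutions to the equation
\begin{equation}\label{e:main}
-\Delta_p u-\frac{\mu}{|x|^p}u^{p-1}=\frac{C}{|x|^\sigma}u^q\quad\mbox{in}\quad B^c_\rho:=\{x\in\R^N:|x|>\rho\}.
\end{equation}
Here $\Delta_pu=\mathrm{div}(|\nabla u|^{p-2}\nabla u)$, $N\ge2$, $1<p<\infty$, $C,\rho>0$ and $\mu,q,\sigma\in\R$. For a continuous function $f$ on $(\rho,\infty)\times(0,\infty)$, a \textit{positive super-solution} to $-\Delta_pu=f(|x|,u)$ is a function $0<u\in W^{1,p}_{loc}(B_\rho^c)\cap C(B_\rho^c)$ such that
$$\int|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi\,dx\ge\int f(|x|,u)\,\varphi\,dx$$
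whenever $0\le\varphi\in W^{1,p}(B_\rho^c)$ is continuous and compactly supported. Equation \eqref{e:main} corresponds to $f(r,s)=\mu r^{-p}s^{p-1}+Cr^{-\sigma}s^q$.

Two classical results, quoted only for orientation, treat the two terms of $f$ separately.

\smallskip\noindent
\textbf{Theorem A\,} (\cite{BV}, see also \cite{BVP}).
\textit{If $p<N$ and $p-1<q\le\frac{N(p-1)}{N-p}$, then no positive function is a super-solution to $-\Delta_pu=u^q$ in $B^c_\rho$.}

\smallskip\noindent
\textbf{Theorem B\,} (\cite{AH}).
\textit{Positive super-solutions to $-\Delta_pu=\mu|x|^{-p}u^{p-1}$ in $B^c_\rho$ exist exactly when $\mu\le C_H:=\big|\frac{N-p}{p}\big|^p$.}
\smallskip

Liskevich, Lyakhova and Moroz \cite{LLM} solved the problem for the full equation \eqref{e:main}. Their proof combines an improved Hardy inequality with sharp constants, a comparison principle in unbounded domains, Harnack's inequality, and the construction of a solution below a given super-solution. It also requires Phragm\'en--Lindel\"of bounds, obtained from a long asymptotic analysis of a generalized Pr\"ufer system. We know of no other proof of the whole theorem. Lamberti and Moroz \cite{LM} recovered and improved Phragm\'en--Lindel\"of bounds of \cite{LLM} by a superposition principle, for $p\ge2$ and nonnegative potentials. Le \cite{Le} recently classified the radial solutions to \eqref{e:main} for $p<N$, $0<\mu<C_H$, $q>p-1$ and $\sigma<p$. In that range this includes the nonexistence statement for radial solutions.

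Our proof runs as follows. Given a super-solution $u$, put
\begin{equation}\label{e:var}
m(r)=\min_{|x|=r}u,\qquad t=\log r,\qquad w=\frac{rm'}{m},\qquad z=|w|^{p-2}w,\qquad g=Cr^{p-\sigma}m^{q-p+1}.
\end{equation}
The function $m$ is again a super-solution. With a dot denoting $d/dt$, this reads
$$\dot z\le-H(z)-g,\qquad \dot g=\ell(w)\,g,$$
where $H$ is convex and $\ell$ is affine. Either $z$ is eventually trapped between the zeros of $H$, or it decreases to the larger zero. In the nonexistence region, the first possibility is excluded because $g$ is then monotone, and the second by differentiating the quotient $H(z)/g$. The same quotient produces super-solutions when $\mu=C_H$. The argument does not distinguish $p=N$ from $p\ne N$, or $q\ge p-1$ from $q<p-1$, and the sign of $\mu$ plays no role.

The tools have a long history. Spherical minima and three-spheres inequalities were applied to Liouville theorems in \cite{CL,AS}, and reductions to the radial case appear in \cite{BVP,AGQ}. Proposition \ref{p:min} below is an instance of the principle that an infimum of super-solutions is a super-solution \cite{CIL}. Its proof uses a touching argument, which for the Laplacian can be found in \cite{Dich}, and generalized concavity in the sense of Beckenbach \cite{Beck}. The Riccati substitution is standard in half-linear oscillation theory \cite{DR} and was applied to $p$-Laplace inequalities in \cite{Marik}. Variables like $(w,g)$ are used for radial solutions in \cite{BVG,BVC,Le}. In particular, the planar system of \cite{Le} is the equality case of ours, and its a priori barrier corresponds to the lower bound in Lemma \ref{l:alt}. Our contribution is the argument of Section \ref{s:proof}, which shows that these tools suffice for the entire theorem, including the case $\mu=C_H$.

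In view of Theorem B, we assume from now on that $\mu\le C_H$. Let $\gamma_-\le\gamma_+$ be the real roots of
\begin{equation}\label{e:roots}
|\gamma|^{p-2}\gamma\,\big((p-1)\gamma+N-p\big)+\mu=0,
\end{equation}
and put
$$\Lambda_*(q):=\min\{\gamma_-(q-p+1)+p,\ \gamma_+(q-p+1)+p\}.$$
Let $\mathcal N$ consist of the pairs $(q,\sigma)\ne(p-1,p)$ for which \eqref{e:main} has no positive super-solution in $B_\rho^c$, whatever the radius $\rho>0$.

\begin{theorem}[{\cite[Theorem 1.1]{LLM}}]\label{t:main}
As a subset of $\R^2\setminus\{(p-1,p)\}$, the set $\mathcal N$ is given by
\begin{enumerate}
\item[$(i)$] $\mathcal N=\{\sigma\le\Lambda_*(q)\}$ when $\mu<C_H$;
\item[$(ii)$] $\mathcal N=\{\sigma<\Lambda_*(q)\}\cup\{\sigma=\Lambda_*(q),\ q\ge-1\}$ when $\mu=C_H$.
\end{enumerate}
\end{theorem}

\begin{remark}
$(i)$ For $q\ne p-1$ and $s>0$, the map $u\mapsto s^{\frac{p-\sigma}{q-p+1}}u(s\,\cdot)$ takes super-solutions in $B^c_\rho$ to super-solutions in $B^c_{\rho/s}$. For such $q$ the theorem therefore holds for each fixed $\rho>0$.
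\smallskip\\
$(ii)$ For $q=p-1$ and $\sigma>p$ we obtain super-solutions for large $\rho$, as in \cite{LLM}. This restriction is necessary. Testing with $\varphi^p/u^{p-1}$ and using Young's inequality gives $\int(\mu|x|^{-p}+C|x|^{-\sigma})\varphi^p\le\int|\nabla\varphi|^p$ for $0\le\varphi\in C_c^\infty(B_\rho^c)$, which fails if $\rho$ is fixed and $C$ is large.
\smallskip\\
$(iii)$ At the omitted point $(p-1,p)$, the answer is given by Theorem B with $\mu+C$ in place of $\mu$.
\end{remark}

Section \ref{s:back} reduces the problem to one variable. Section \ref{s:ric} derives the Riccati inequality and the alternative for its solutions. Theorem \ref{t:main} is proved in Section \ref{s:proof}.

\section{Background, framework and auxiliary facts}\label{s:back}

We write $\phi(\xi)=|\xi|^{p-2}\xi$ for both numbers and vectors. On $\R$ this is an increasing homeomorphism, and on $\R^N$ it is monotone:
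\begin{equation}\label{e:mono}
(\phi(\xi)-\phi(\eta))\cdot(\xi-\eta)\ge0 .
\end{equation}
If $v=v(|x|)$, with $v$ and $\phi(v')$ of class $C^1$, then $\Delta_pv=r^{1-N}(r^{N-1}\phi(v'))'$, both pointwise and weakly.

\paragraph{Upper Lipschitz functions.}
Call a real function $h$ on an interval \textit{upper Lipschitz} if on each compact subinterval there is $\kappa\ge0$ such that $h(t)-h(s)\le\kappa(t-s)$ for $s<t$. Then $h(t)-\kappa t$ is nonincreasing there. By Lebesgue's theorem on monotone functions, $h$ is locally bounded and differentiable a.e., and
\begin{equation}\label{e:int}
h(t)-h(s)\le\int_s^th'\qquad(s<t).
\end{equation}
Directly from the definition, the property is preserved by
\begin{itemize}
\item adding a locally Lipschitz function, or multiplying by a positive one;
\item the change of variable $r=e^t$;
\item passing to $G(h)$, where $G$ is nondecreasing and $C^1$ on a closed, possibly unbounded, interval containing the values of $h$.
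\end{itemize}
The product and chain rules hold a.e. Thus upper bounds for the derivatives of such functions can be integrated as in the smooth case, and we shall do so freely.

\paragraph{Minimum over spheres.}
The next proposition is the only step of the nonexistence proof that involves more than one variable. No sign or monotonicity of $f$ is required.

\begin{proposition}[\textsf{Radial reduction}]\label{p:min}
Let $f$ be continuous, let $u$ be a positive super-solution to $-\Delta_pu=f(|x|,u)$ in $B_\rho^c$, and let $m(r)=\min_{|x|=r}u$. Then $m$ is locally Lipschitz and has a right derivative $m'$ at every $r>\rho$. The function $r^{N-1}\phi(m')$ is upper Lipschitz, and
\begin{equation}\label{e:rad}
\big(r^{N-1}\phi(m')\big)'+r^{N-1}f(r,m)\le0\quad\mbox{a.e.}
\end{equation}
\end{proposition}

\begin{proof}
The function $m$ is positive and continuous. Let $F$ be a primitive of $r^{N-1}f(r,m(r))$. For $k\in\R$, let $v_k$ be a $C^1$ function with
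$$r^{N-1}\phi(v_k')=k-F(r).$$

\textit{Step 1: on any interval $[a,b]\subset(\rho,\infty)$, the function $m-v_k$ attains its minimum at an endpoint.}
Suppose that the minimum is smaller than both endpoint values. If $\eps>0$ is small, the same is true of $m-v$, where
$$r^{N-1}\phi(v')=k-F(r)+\eps r^N/N,$$
because $v'\to v_k'$ uniformly on $[a,b]$ as $\eps\to0$. Fix such an $\eps$, and add a constant to $v$ so that $\min_{[a,b]}(m-v)=0$. Note that $-\Delta_pv=f(|x|,m)-\eps$.

Let $\delta>0$ be smaller than the values of $m-v$ at $a$ and $b$. Put $\varphi=(v+\delta-u)^+$ in $\{a<|x|<b\}$ and $\varphi=0$ elsewhere. This is an admissible test function, and $\max\varphi=\delta$. On the set $\{\varphi>0\}$ we have
$$m\le u<v+\delta\le m+\delta .$$
If $\delta$ is small, uniform continuity of $f$ on compact sets gives $f(|x|,u)>f(|x|,m)-\eps$ on that set. Hence
$$0<\int\big(f(|x|,u)-f(|x|,m)+\eps\big)\varphi\,dx\le\int\big(\phi(\nabla u)-\phi(\nabla v)\big)\cdot\nabla\varphi\,dx .$$
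But $\nabla\varphi=(\nabla v-\nabla u)\chi_{\{\varphi>0\}}$, so the last integral is nonpositive by \eqref{e:mono}. This contradiction proves Step 1.

\textit{Step 2: we imitate the proof that a concave function has a nonincreasing right derivative.}
For $\rho<a<b$, define $k(a,b)$ as the number $k$ for which
\begin{equation}\label{e:chord}
m(b)-m(a)=v_k(b)-v_k(a)=\int_a^b\phi^{-1}\big(r^{1-N}(k-F(r))\big)\,dr .
\end{equation}
It exists and is unique, since the integral is an increasing homeomorphism of $\R$ as a function of $k$. Let $a<b<c$ and $k=k(a,c)$. By Step 1,
$$(m-v_k)(b)\ge(m-v_k)(a)=(m-v_k)(c),$$
which means that
$$k(a,b)\ge k(a,c)\ge k(b,c).$$
So $k(a,b)$ is nonincreasing in each variable. In particular it is bounded when $a<b$ range over a compact subinterval of $(\rho,\infty)$, and $K(a):=\lim_{b\downarrow a}k(a,b)$ is finite and nonincreasing. Dividing \eqref{e:chord} by $b-a$, we see that $m$ is locally Lipschitz and that its right derivative exists and satisfies
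$$r^{N-1}\phi(m'(r))=K(r)-F(r).$$
As $K$ is nonincreasing and $F\in C^1$, the remaining claims follow.
\end{proof}

\section{Riccati inequality and positive super-solutions}\label{s:ric}

Put $\gamma_*=\frac{p-N}{p}$ and
$$H(z):=(p-1)|z|^{\frac p{p-1}}+(N-p)z+\mu,\qquad \ell(\gamma):=\gamma(q-p+1)+p-\sigma .$$
The function $H$ is strictly convex and of class $C^1$, and
\begin{equation}\label{e:H'}
H'(\phi(\gamma))=p(\gamma-\gamma_*),\qquad \min H=H(\phi(\gamma_*))=\mu-C_H .
\end{equation}
Moreover, $H(\phi(\gamma))$ is the left-hand side of \eqref{e:roots}. So the zeros of $H$ are $z_\pm:=\phi(\gamma_\pm)$, and $H$ is negative exactly on $(z_-,z_+)$. We have $\gamma_-<\gamma_*<\gamma_+$ if $\mu<C_H$, and $\gamma_\pm=\gamma_*$ if $\mu=C_H$. The affine function $\ell$ vanishes identically only for $(q,\sigma)=(p-1,p)$, and
\begin{equation}\label{e:ell}
\min_{[\gamma_-,\gamma_+]}\ell=\Lambda_*(q)-\sigma .
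\end{equation}

For a positive function $m(r)$, define $w$, $z=\phi(w)$ and $g$ by \eqref{e:var}, as functions of $t=\log r$. Then $r^{N-1}\phi(m')=r^{N-p}m^{p-1}z$ and $wz=|z|^{p/(p-1)}$. Wherever the derivatives exist, it follows that
\begin{equation}\label{e:ident}
\big(r^{N-1}\phi(m')\big)'+r^{N-1}\Big(\frac{\mu m^{p-1}}{r^p}+\frac{Cm^q}{r^\sigma}\Big)
=r^{N-p-1}m^{p-1}\big(\dot z+H(z)+g\big)
\end{equation}
and $\dot g=\ell(w)g$.

Now let $u$ be a positive super-solution to \eqref{e:main} and let $m$ be its minimum over spheres. By Proposition \ref{p:min} and \eqref{e:ident}, the function $z$ is upper Lipschitz, $g$ is positive and locally Lipschitz, and
\begin{equation}\label{e:ric}
\dot z\le-H(z)-g,\qquad\dot g=\ell(w)\,g\qquad\mbox{a.e. in }(\log\rho,\infty).
\end{equation}

\begin{lemma}[\textsf{Alternative}]\label{l:alt}
Every positive super-solution to \eqref{e:main} has one of the following properties:
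\begin{enumerate}
\item[$(a)$] $\gamma_-\le w(t)\le\gamma_+$ for all large $t$;
\item[$(b)$] $w(t)>\gamma_+$ for all $t$, $\ w(t)\to\gamma_+$ as $t\to\infty$, and $\int^\infty g\,dt<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H(\zeta)\ge0$. By \eqref{e:ric} and convexity, $\dot z\le-H'(\zeta)(z-\zeta)$, so $e^{H'(\zeta)t}(z-\zeta)$ is nonincreasing. Therefore
\begin{equation}\label{e:inv}
z(t_0)\le\zeta\quad\Longrightarrow\quad z(t)\le\zeta\ \mbox{ for all }t\ge t_0 .
\end{equation}

We claim that $z\ge z_-$ everywhere. Otherwise $\zeta:=z(t_0)<z_-$ for some $t_0$, and $z\le\zeta$ on $[t_0,\infty)$ by \eqref{e:inv}. Since $H$ grows like $|z|^{p/(p-1)}$, the function $G(s)=\int_{-\infty}^sd\xi/H(\xi)$ is finite, positive and increasing on $(-\infty,\zeta]$. By \eqref{e:ric}, $\frac{d}{dt}G(z)\le-1$ a.e.\ in $(t_0,\infty)$. This is impossible for a positive upper Lipschitz function.

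If $z(t_0)\le z_+$ for some $t_0$, then $(a)$ follows from the claim and \eqref{e:inv} with $\zeta=z_+$. If not, then $H(z)>0$ everywhere. By \eqref{e:ric}, $z$ decreases and
$$\int_{t_0}^\infty\big(H(z)+g\big)\,dt\le z(t_0)-z_+\qquad(t_0>\log\rho).$$
Hence $g$ is integrable at infinity, and the limit of $z$ is a zero of $H$, necessarily $z_+$. This is $(b)$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

Throughout this section $(q,\sigma)\ne(p-1,p)$, so that $\ell\not\equiv0$. We exclude the two cases of Lemma \ref{l:alt} in turn, and then construct super-solutions for the remaining parameters.

\subsection{Nonexistence: case $\gamma_-\le w\le\gamma_+$}

\begin{proposition}\label{p:a}
If $\sigma\le\Lambda_*(q)$, then no positive super-solution to \eqref{e:main} has property $(a)$.
\end{proposition}

\begin{proof}
Suppose that $\gamma_-\le w\le\gamma_+$ on $[t_0,\infty)$, so that $z$ is bounded there. By \eqref{e:ell}, $\ell(w)\ge0$. Hence $g$ is nondecreasing and $g\ge g_0:=g(t_0)>0$.

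Put $M=C_H-\mu$. By \eqref{e:H'} and \eqref{e:ric}, $\dot z\le M-g$. If $g$ ever exceeded $M$, then $z$ would tend to $-\infty$. So $g_0\le g\le M$; in particular $\mu<C_H$. Integrating $\dot g/g=\ell(w)$, we obtain
\begin{equation}\label{e:ellint}
\int_{t_0}^\infty\ell(w)\,dt\le\log(M/g_0)<\infty .
\end{equation}
The set $I=\{\gamma:H(\phi(\gamma))\le-g_0/2\}$ is a compact subset of $(\gamma_-,\gamma_+)$. Since $\ell$ is affine, nonnegative on $[\gamma_-,\gamma_+]$ and not identically zero, $\ell\ge\delta$ on $I$ for some $\delta>0$. Considering $w\in I$ and $w\notin I$ separately, we get $-H(z)\le g_0/2+(M/\delta)\,\ell(w)$. Therefore
$$\dot z\le-\frac{g_0}{2}+\frac M\delta\,\ell(w)\qquad\mbox{a.e. in }(t_0,\infty).$$
Together with \eqref{e:ellint} this gives $z\to-\infty$, a contradiction.
\end{proof}

\subsection{Nonexistence: case $w>\gamma_+$}

\begin{proposition}\label{p:b}
Let $\sigma\le\Lambda_*(q)$. If $\mu=C_H$ and $\sigma=\Lambda_*(q)$, assume also that $q\ge-1$. Then no positive super-solution to \eqref{e:main} has property $(b)$.
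\end{proposition}

\begin{proof}
Suppose that $(b)$ holds, and consider
$$R:=\frac{H(z)}{g}>0 .$$
This function is upper Lipschitz, because $H$ increases on $[z_+,\infty)$. Since $H'(z)=p(w-\gamma_*)>0$, we obtain from \eqref{e:ric} that a.e.
\begin{equation}\label{e:R}
\dot R\le-p(w-\gamma_*)(R+1)-\ell(w)R=-p(w-\gamma_*)-L(w)R,
\end{equation}
where
$$L(\gamma):=p(\gamma-\gamma_*)+\ell(\gamma)=(q+1)\gamma+N-\sigma .$$

We claim that $L(w)\ge0$ for large $t$. Both terms of $L(\gamma_+)=p(\gamma_+-\gamma_*)+\ell(\gamma_+)$ are nonnegative. If $L(\gamma_+)>0$, the claim follows from $w\to\gamma_+$. If $L(\gamma_+)=0$, both terms vanish, so $\mu=C_H$ and $\sigma=\Lambda_*(q)$. In that case $q\ge-1$, and $L(w)=(q+1)(w-\gamma_+)\ge0$.

Thus $\dot R\le-p(w-\gamma_*)\le-p(w-\gamma_+)$ for large $t$. As $R$ stays positive,
$$\int^\infty(w-\gamma_+)\,dt<\infty .$$
On the other hand, $\ell(\gamma_+)\ge0$ implies
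$$\frac{d}{dt}\log g=\ell(w)\ge-|q-p+1|\,(w-\gamma_+).$$
So $g$ is bounded away from zero as $t\to\infty$, which contradicts $\int^\infty g\,dt<\infty$.
\end{proof}

Lemma \ref{l:alt} and Propositions \ref{p:a} and \ref{p:b} show that the sets listed in Theorem \ref{t:main} are contained in $\mathcal N$.

\begin{remark}
The threshold $q=-1$ has a simple explanation. Let $\mu=C_H$, $\sigma=\Lambda_*(q)$ and $v=r^{-\gamma_*}m$. In case $(b)$ the energy
$$E=v^pH(z)+pC\int_1^vs^q\,ds$$
is nonincreasing, since $\dot E=p(w-\gamma_*)v^p(\dot z+H(z)+g)$. This keeps $v$ bounded provided that $\int^\infty s^q\,ds$ diverges, that is, for $q\ge-1$. For $q=-1$ one has $E=C(R+p\log v)$. When $p<N$, $E$ is the classical first integral of the radial equation at the Hardy--Sobolev exponent, cf.\ \cite{Le}.
\end{remark}

\subsection{Existence}

By \eqref{e:ident}, it suffices to find a positive $C^1$ function $m$ such that $z\in C^1$ and
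\begin{equation}\label{e:goal}
\dot z+H(z)+g\le0\qquad\mbox{for all large }t .
\end{equation}
Then $u(x)=m(|x|)$ is a super-solution to \eqref{e:main} for large $\rho$.

\paragraph{Case $\mu<C_H$.}
Let $\sigma>\Lambda_*(q)$. By \eqref{e:ell}, $\ell(\gamma)<0$ for some $\gamma\in(\gamma_-,\gamma_+)$. Take $m=r^\gamma$. Then $z=\phi(\gamma)$ is constant, $H(z)<0$, and $g=Ce^{\ell(\gamma)t}\to0$. So \eqref{e:goal} holds.

\paragraph{Case $\mu=C_H$.}
Put $z_*=\phi(\gamma_*)$. For $\lambda>1$, let $z$ solve
$$\dot z=-\lambda H(z),\qquad z(0)=z_*+1 .$$
Since $H\in C^1$ vanishes at $z_*$ and is positive elsewhere, $z$ exists for all $t\ge0$, stays above $z_*$ and tends to $z_*$. For $\tau>0$, set
$$w=\phi^{-1}(z),\qquad m(e^t)=\tau\exp\int_0^tw(s)\,ds ,$$
which agrees with \eqref{e:var}. Define $g$ by \eqref{e:var}, and let $R=H(z)/g>0$ as before. Then \eqref{e:goal} says that $(\lambda-1)R\ge1$ for large $t$. By \eqref{e:H'},
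$$\frac{d}{dt}\log R=-\lambda p(w-\gamma_*)-\ell(w)=\sigma-\Lambda_*(q)-(\lambda p+q-p+1)(w-\gamma_*).$$

If $\sigma>\Lambda_*(q)$, take $\lambda=2$ and $\tau=1$. The right-hand side tends to $\sigma-\Lambda_*(q)>0$, so $R\to\infty$ and \eqref{e:goal} holds.

If $\sigma=\Lambda_*(q)$ and $q<-1$, take $\lambda=\frac{p-1-q}{p}>1$. The right-hand side vanishes, so $R$ is the constant $H(z_*+1)\,\tau^{p-1-q}/C$. Choose $\tau$ so that $(\lambda-1)R=1$. Then \eqref{e:goal} holds with equality.

\smallskip
Every pair $(q,\sigma)\neq(p-1,p)$ outside the listed sets has now been covered, and Theorem \ref{t:main} is proved.\qed

\end{document}
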